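\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}

\title{Quasilinear elliptic problems with Orlicz growth\\ and $L^1$ or measure data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Cianchi and Maz'ya provides existence, uniqueness and Marcinkiewicz regularity of approximable solutions to Dirichlet and Neumann problems with Orlicz growth and $L^1$ data. A short proof is given here, with the same hypotheses and conclusions. It needs neither optimal Orlicz--Sobolev embeddings nor symmetrization. One dyadic estimate, derived from the Sobolev inequality in $W^{1,1}$, yields all the regularity, and one stability estimate yields both existence and uniqueness. Their results for measure data follow as well.
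\end{abstract}

{\let\thefootnote\relax\footnotetext{\emph{Keywords:} Orlicz growth, $L^1$ data, measure data, approximable solutions, Marcinkiewicz spaces, isoperimetric inequalities.}}

\section{Introduction}

This paper deals with quasilinear elliptic equations whose datum is no better than an integrable function, or a finite measure. For operators of $p$-Laplace type, the foundations of the subject are in \cite{BG1,BG2,BBGGPV,DallA}, and Neumann problems in irregular domains are studied in \cite{ACMM}. Cianchi and Maz'ya \cite{CM} extended the theory to nonlinearities that need not be powers. Our aim is to simplify the proof of their result.

Let $\Om\subset\R^n$, $n\ge2$, be a connected open set of finite measure $|\Om|$. We consider the Dirichlet problem
\begin{equation}\label{dir}
\begin{cases}-\operatorname{div}\A(x,\nabla u)=f&\text{in }\Om\\ u=0&\text{on }\partial\Om,\end{cases}
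\end{equation}
and, when $\int_\Om f\,dx=0$, the Neumann problem
\begin{equation}\label{neu}
\begin{cases}-\operatorname{div}\A(x,\nabla u)=f&\text{in }\Om\\ \A(x,\nabla u)\cdot\nu=0&\text{on }\partial\Om,\end{cases}
\end{equation}
where $\nu$ is the outer normal. The growth of the operator is prescribed by a finite-valued Young function $B(t)=\int_0^tb(s)\,ds$, with $b$ non-negative and non-decreasing, such that
\begin{equation}\label{index}
1<i_B:=\inf_{t>0}\frac{tb(t)}{B(t)}\le s_B:=\sup_{t>0}\frac{tb(t)}{B(t)}<\infty .
\end{equation}
Namely, $\A:\Om\times\R^n\to\R^n$ is a Carath\'eodory function and, for a.e.\ $x\in\Om$ and all $\xi\ne\eta$ in $\R^n$,
\begin{gather}
\A(x,\xi)\cdot\xi\ge B(|\xi|),\label{ell}\\
|\A(x,\xi)|\le C_0\big(b(|\xi|)+g(x)\big),\label{grow}\\
\big(\A(x,\xi)-\A(x,\eta)\big)\cdot(\xi-\eta)>0.\label{mon}
\end{gather}
Here $C_0$ is a constant, $g\in L^{\widetilde B}(\Om)$, and $\widetilde B$ is the Young conjugate of $B$. Conditions \eqref{index}--\eqref{mon} are assumed throughout.

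The main result of \cite{CM} states that, for $f\in L^1(\Om)$, either problem has a unique approximable solution, and it locates this solution and its gradient in Marcinkiewicz spaces determined by $B$. The proof given there has several layers. The Marcinkiewicz bounds come from the optimal Orlicz--Sobolev embedding of \cite{Ci96} and from a companion embedding into $L^\infty$, in two separate cases. The $L^1$ bound for $b(|\nabla u|)$ is obtained by adapting the rearrangement estimates of \cite{Ta,Ci90}. A further lemma supplies uniform integrability. A solution is then extracted by compactness, and its uniqueness is proved by another argument. Later papers cover non-reflexive \cite{CGZ}, anisotropic \cite{ACCZ} and inhomogeneous \cite{Ch} growth in the Dirichlet problem. There, the sharp regularity again rests on optimal embeddings, or is quoted from \cite{CM}.

The present proof treats the two boundary conditions together, and has two ingredients.

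The first is Lemma \ref{dyadic}. We cut $\Om$ into layers, at the levels where the distribution function of $u$ halves. On a layer, the equation bounds the energy of $u$ by the height of the layer, and the Sobolev inequality in $W^{1,1}$ bounds the height by the integral of $|\nabla u|$. These two inequalities can be solved for the height and the energy. Summing over the layers gives the $L^1$ bound, the uniform integrability and both Marcinkiewicz estimates, with no distinction of cases.

The second is Proposition \ref{stab}: weak solutions whose data are bounded and close in $L^1$ are close in measure, and so are their gradients. Approximating solutions thus form a Cauchy sequence, whose limit does not depend on the approximation. This settles existence and uniqueness at once.

Apart from standard facts on integration and on Orlicz and Sobolev functions, we use the inequality \eqref{sob} in $W^{1,1}$, and the Browder--Minty theorem, which provides the weak solutions entering the definition of approximable solution. Rellich's theorem on balls is needed only for measure data. No result of \cite{CM} is used.

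Several of the devices employed are borrowed. Combining the equation on level sets with an isoperimetric inequality is the method of Maz'ya \cite{Ma69} and Talenti \cite{Ta}, and Lemma \ref{dyadic} can be viewed as a discrete form of it. Truncation at levels of geometrically decreasing measure was used by Tartar \cite{Tar} for embeddings into Lorentz spaces. The energy bound on layers and the proof of Proposition \ref{stab}(i) follow \cite{BG1,BG2}, and the passage from level sets of $u$ to those of $\nabla u$ follows \cite{BBGGPV}. The cut-off in Proposition \ref{stab}(ii) is customary in the theory of renormalized solutions \cite{DMOP}. That continuous dependence on the data shortens the existence proof was observed in \cite{ACMM}, for strongly monotone operators with power growth. Here only \eqref{mon} is available, and convergence in measure takes the place of a norm estimate.

As in \cite{CM}, uniqueness is not asserted for measure data. For a class of strongly monotone operators with power growth, it has recently been established in \cite{DKM}.

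\section{Function spaces}

\subsection{Spaces of measurable functions}

The decreasing rearrangement of a measurable function $u:\Om\to\R$ is
$u^*(s)=\inf\{t\ge0:|\{|u|>t\}|\le s\}$. It is finite for $s>0$, and
\begin{equation}\label{rearr}
|\{|u|>u^*(s)\}|\le s,\qquad\text{whereas}\qquad |\{|u|\ge u^*(s)\}|\ge s\quad\text{if }u^*(s)>0 .
\end{equation}
Given an increasing homeomorphism $\Theta$ of $(0,\infty)$, the Marcinkiewicz space $L^{\Theta,\infty}(\Om)$ consists of the functions $u$ such that $u^*(s)\le c\,\Theta^{-1}(c/s)$ for some $c>0$ and all $s\in(0,|\Om|)$. It depends only on the values of $\Theta$ near infinity, and is invariant under addition of constants.

The Orlicz space $L^B(\Om)$ carries the norm
$\|u\|_{L^B}=\inf\{\lambda>0:\int_\Om B(|u|/\lambda)\,dx\le1\}$. By \eqref{index}, it is separable and reflexive, and its members are exactly the functions with $\int_\Om B(|u|)\,dx<\infty$; see \cite{RR}. Since $|\Om|<\infty$, Orlicz spaces on $\Om$ embed into $L^1(\Om)$.

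Set
\[
\beta(t)=B(t)/t\quad\text{for }t>0,\qquad\beta(0)=0 .
\]
By \eqref{index}, we have $b\le s_B\beta$, the function $B(t)/t^{i_B}$ is non-decreasing, and $B(t)/t^{s_B}$ is non-increasing. In particular, $\beta$ is an increasing homeomorphism of $[0,\infty)$. Denote H\"older conjugates by a prime. For $t\ge0$, $\lambda>0$ and $1\le q\le s_B'$,
\begin{equation}\label{split}
t\le\lambda+\frac{B(t)}{\beta(\lambda)}
\end{equation}
and
\begin{equation}\label{splitq}
\beta(t)^q\le\beta(\lambda)^q\Big(1+\frac{B(t)}{B(\lambda)}\Big).
\end{equation}
Both are obvious if $t\le\lambda$. If $t>\lambda$, the first follows from $\beta(t)\ge\beta(\lambda)$, and the second from
$(\beta(t)/\beta(\lambda))^{q-1}\le(t/\lambda)^{(s_B-1)(q-1)}\le t/\lambda$.
Note that, by \eqref{split}, a family of functions $U$ with $\int_\Om B(|U|)\,dx$ bounded is uniformly integrable.

\subsection{Spaces of weakly differentiable functions}

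Let $W^{1,B}(\Om)$ be the space of weakly differentiable functions $u$ with $u,|\nabla u|\in L^B(\Om)$. Its closed subspace $W^{1,B}_0(\Om)$ consists of the functions whose extension by zero is weakly differentiable in $\R^n$. Both spaces are separable and reflexive.

Put $T_t(s)=\max\{-t,\min\{s,t\}\}$ for $t\ge0$. A measurable function $u$ belongs to $\T^{1,B}(\Om)$, respectively to $\T^{1,B}_0(\Om)$, if all its truncations $T_t(u)$ belong to $W^{1,B}(\Om)$, respectively to $W_0^{1,B}(\Om)$. Its gradient $\nabla u$ is then the measurable field determined by $\nabla T_t(u)=\chi_{\{|u|<t\}}\nabla u$ for all $t>0$. It vanishes a.e.\ on each level set $\{u=\kappa\}$.

Given $\sigma\in[n,\infty)$, we write $\Om\in\mathcal G_{1/\sigma'}$ if there is $C_\Om>0$ such that
\begin{equation}\label{iso}
C_\Om\min\{|E|,|\Om\setminus E|\}^{1/\sigma'}\le P(E;\Om)
\end{equation}
for all measurable $E\subset\Om$, where $P(E;\Om)$ is the relative perimeter. The following notation covers both boundary conditions:
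\[
\begin{array}{lllll}
\text{(D)}& X=W^{1,B}_0(\Om),&\T=\T^{1,B}_0(\Om),&K=\{0\},&\sigma=n;\\[2pt]
\text{(N)}& X=W^{1,B}(\Om),&\T=\T^{1,B}(\Om),&K=\R,&\Om\in\mathcal G_{1/\sigma'}.
\end{array}
\]
In case (N), we call $u$ \emph{normalized} if each of the sets $\{u>0\}$ and $\{u<0\}$ has measure at most $|\Om|/2$. In case (D), every function is called normalized. Thus any $u$ becomes normalized after subtracting a constant from $K$. If $u$ is normalized, so is $F(u)$ for every non-decreasing $F$ with $F(0)=0$.

The Sobolev inequality that we need reads
\begin{equation}\label{sob}
\|w\|_{L^{\sigma'}}\le S\|\nabla w\|_{L^1}\qquad\text{for every normalized }w\in X .
\end{equation}
In case (D) this is the Gagliardo--Nirenberg inequality in $W^{1,1}(\R^n)$, and $S=S(n)$. In case (N) it is due to Maz'ya \cite[Section 5.2]{Mabook}, and $S=1/C_\Om$. Indeed, by Minkowski's inequality, \eqref{iso} and the coarea formula,
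\[
\|w_\pm\|_{L^{\sigma'}}\le\int_0^\infty|\{w_\pm>t\}|^{1/\sigma'}dt\le S\int_0^\infty P(\{w_\pm>t\};\Om)\,dt=S\|\nabla w_\pm\|_{L^1}.
\]
H\"older's inequality then gives
\begin{equation}\label{poinc}
\|w\|_{L^1}\le S|\Om|^{1/\sigma}\|\nabla w\|_{L^1}\qquad\text{for every normalized }w\in X .
\end{equation}

Let $L=2s_BS|\Om|^{1/\sigma}$, and let $v\in X$ be bounded and normalized. Applying \eqref{poinc} to $B(|v|/L)\operatorname{sign}v$, and then \eqref{split} in the form $\beta(\lambda)t\le B(\lambda)+B(t)$, we get
\[
\int_\Om B(|v|/L)\,dx\le\frac12\int_\Om\beta(|v|/L)|\nabla v|\,dx\le\frac12\int_\Om B(|v|/L)\,dx+\frac12\int_\Om B(|\nabla v|)\,dx .
\]
By truncation and scaling, $\|v\|_{L^B}\le L\|\nabla v\|_{L^B}$ for all normalized $v\in X$. Hence $\|\nabla v\|_{L^B}$ is an equivalent norm on $X/K$.

\section{Main results}

We say that $f$ is a \emph{regular datum} if $f\in L^1(\Om)\cap X'$ and, in case (N), $\int_\Om f\,dx=0$. A \emph{weak solution} with datum $f$ is a function $u\in X$ such that
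\begin{equation}\label{weak}
\int_\Om\A(x,\nabla u)\cdot\nabla\varphi\,dx=\int_\Om f\varphi\,dx
\end{equation}
for all $\varphi\in X$.

Every regular datum has a weak solution, unique up to constants in $K$. To see this, recall the Browder--Minty theorem \cite[Theorem 26.A]{Ze}: a monotone, hemicontinuous, coercive operator from a separable reflexive Banach space into its dual is onto. By \eqref{grow} and \eqref{split},
\[
|\A(x,\nabla u)|\,|\nabla\varphi|\le C_0\big(s_BB(|\nabla u|)+s_BB(|\nabla\varphi|)+g|\nabla\varphi|\big).
\]
So the left-hand side of \eqref{weak} defines an operator from $X/K$ into its dual, which is hemicontinuous by dominated convergence. It is strictly monotone by \eqref{mon}. It is coercive by \eqref{ell}, because $\int_\Om B(|\nabla u|)\,dx\ge\|\nabla u\|_{L^B}^{i_B}$ when $\|\nabla u\|_{L^B}\ge1$.

\begin{definition}\label{approx}
Let $f\in L^1(\Om)$. A measurable function $u:\Om\to\R$ is an \emph{approximable solution} to \eqref{dir} in case (D), or to \eqref{neu} in case (N), if there are regular data $f_k\to f$ in $L^1(\Om)$ and corresponding weak solutions $u_k$ such that $u_k\to u$ a.e.\ in $\Om$.
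\end{definition}

Regularity is expressed through the functions
\begin{equation}\label{phi}
\phi_\sigma(t)=\int_0^t\Big(\frac s{B(s)}\Big)^{\frac1{\sigma-1}}ds,\qquad
\Psi_\sigma(t)=\frac{B(t)}{\phi_\sigma(t)},\qquad
\Phi_\sigma(t)=\frac{B(\phi_\sigma^{-1}(t))}t ,
\end{equation}
the last being defined when $\phi_\sigma$ is unbounded. If the integral diverges at $0$, then $B$ is replaced in it by any Young function that agrees with $B$ near infinity and makes it converge. For instance, one can take $B$ linear on $[0,1]$.

In any case, $\phi_\sigma'$ is continuous, positive and non-increasing, and it equals $\beta^{-1/(\sigma-1)}$ near infinity. Hence $t/\phi_\sigma(t)$ is non-decreasing, and $\Psi_\sigma(t)=\beta(t)\,t/\phi_\sigma(t)$ is an increasing homeomorphism of $(0,\infty)$. So is $\Phi_\sigma=\Psi_\sigma\circ\phi_\sigma^{-1}$.

The next two statements are Theorems 3.2 and 3.8 of \cite{CM}.

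\begin{theorem}[Dirichlet problem]\label{thD}
For every $f\in L^1(\Om)$, problem \eqref{dir} has exactly one approximable solution $u$. It belongs to $\T_0^{1,B}(\Om)$, satisfies \eqref{weak} for all $\varphi\in C_0^\infty(\Om)$, and has the following properties, with $\sigma=n$ and $C=C(n,|\Om|,s_B)$:
\begin{gather}
\int_\Om b(|\nabla u|)\,dx\le C\|f\|_{L^1},\label{L1}\\
u\in\begin{cases}L^{\Phi_\sigma,\infty}(\Om)&\text{if }\int^\infty(t/B(t))^{\frac1{\sigma-1}}dt=\infty,\\ L^\infty(\Om)&\text{otherwise,}\end{cases}\label{umarc}\\
|\nabla u|\in L^{\Psi_\sigma,\infty}(\Om).\label{gmarc}
\end{gather}
For any regular data $f_k\to f$ in $L^1(\Om)$, the weak solutions $u_k$ satisfy, along a subsequence,
\begin{equation}\label{conv}
u_k\to u\quad\text{and}\quad\nabla u_k\to\nabla u\quad\text{a.e.\ in }\Om .
\end{equation}
\end{theorem}

\begin{theorem}[Neumann problem]\label{thN}
Let $\Om\in\mathcal G_{1/\sigma'}$ for some $\sigma\in[n,\infty)$. For every $f\in L^1(\Om)$ with $\int_\Om f\,dx=0$, problem \eqref{neu} has an approximable solution $u$, unique up to additive constants. It belongs to $\T^{1,B}(\Om)$, satisfies \eqref{weak} for all $\varphi\in W^{1,\infty}(\Om)$, and fulfills \eqref{L1}--\eqref{gmarc} with $C=C(\sigma,|\Om|,C_\Om,s_B)$. For any regular data $f_k\to f$ in $L^1(\Om)$, the weak solutions $u_k$, adjusted by additive constants, satisfy \eqref{conv} along a subsequence.
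\end{theorem}

\begin{remark}
In both theorems the proof gives $C=24\,\sigma s_BS|\Om|^{1/\sigma}$. It also shows that the whole sequence $\nabla u_k$ converges to $\nabla u$ in measure.
\end{remark}

Now let $f$ be replaced by a signed Radon measure $\mu$ with finite total variation $\|\mu\|$. Approximable solutions are defined as above, except that the convergence of the data means
\begin{equation}\label{weakmeas}
\int_\Om f_k\varphi\,dx\to\int_\Om\varphi\,d\mu .
\end{equation}
This is required for continuous $\varphi$ with compact support in case (D), and for bounded continuous $\varphi$ in case (N). The following statement combines Theorems 3.6 and 3.11 of \cite{CM}.

\begin{theorem}[Measure data]\label{thM}
Assume \textup{(D)}, or assume \textup{(N)} and $\mu(\Om)=0$. Then there is an approximable solution $u\in\T$ with datum $\mu$. It fulfills \eqref{L1}--\eqref{gmarc}, with $\|\mu\|$ in place of $\|f\|_{L^1}$, and
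\[
\int_\Om\A(x,\nabla u)\cdot\nabla\varphi\,dx=\int_\Om\varphi\,d\mu
\]
for all $\varphi\in C_0^\infty(\Om)$ in case \textup{(D)}, and for all $\varphi\in W^{1,\infty}(\Om)$ in case \textup{(N)}.
\end{theorem}

\section{Preliminary estimates}

For $M>0$, let $\E_M$ be the set of all $u\in\T$ such that
\begin{equation}\label{energy}
\int_{\{s<u<t\}}B(|\nabla u|)\,dx\le M(t-s)\qquad\text{whenever }-\infty<s<t<\infty .
\end{equation}
This set is invariant under addition of constants from $K$. It contains every weak solution $u$ whose datum satisfies $\|f\|_{L^1}\le M$. Indeed, take $\varphi=\int_0^u\chi_{(s,t)}(r)\,dr$ in \eqref{weak}, note that $|\varphi|\le t-s$, and use \eqref{ell}.

All the regularity of solutions is a consequence of \eqref{energy}.

\begin{lemma}\label{dyadic}
Let $u\in\E_M$ be normalized.

\textup{(i)} If $1\le q\le s_B'$ and $q<\sigma'$, then
\begin{equation}\label{Lq}
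\int_\Om\beta(|\nabla u|)^q\,dx\le\frac{4(4SM)^q\,|\Om|^{1-q/\sigma'}}{2^{1-q/\sigma'}-1}.
\end{equation}

\textup{(ii)} There is a constant $c$, independent of $u$, such that
\begin{equation}\label{tails}
|\{|u|>c\,\phi_\sigma(\lambda)\}|+|\{|\nabla u|>\lambda\}|\le\frac c{\Psi_\sigma(\lambda)}\qquad\text{for all }\lambda>0 .
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge0$, set $m_j=2^{-j}|\Om|$ and $t_j=u^*(m_j)$, so that $t_0=0$. For $j\ge1$, define the layer $E_j$, its height $h_j$, and a number $\lambda_j$ by
\[
E_j=\{t_{j-1}<|u|<t_j\},\qquad h_j=t_j-t_{j-1},\qquad\beta(\lambda_j)=4SM\,m_j^{-1/\sigma'} .
\]
By \eqref{rearr} and \eqref{energy}, we have $|E_j|\le2m_j$ and $\int_{E_j}B(|\nabla u|)\,dx\le2Mh_j$.

Suppose that $h_j>0$. The function $w=T_{t_j}(u)-T_{t_{j-1}}(u)\in X$ is normalized, and $\nabla w=\chi_{E_j}\nabla u$. By \eqref{rearr}, $|w|=h_j$ on a set of measure at least $m_j$. Hence \eqref{sob} and \eqref{split} give
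\[
h_jm_j^{1/\sigma'}\le S\int_{E_j}|\nabla u|\,dx\le2Sm_j\lambda_j+\frac{2SMh_j}{\beta(\lambda_j)}=2Sm_j\lambda_j+\frac12h_jm_j^{1/\sigma'} .
\]
Absorbing the last term, we obtain, for every $j\ge1$,
\begin{equation}\label{key}
h_j\le4S\lambda_jm_j^{1/\sigma},\qquad\text{and hence}\qquad\int_{E_j}B(|\nabla u|)\,dx\le2m_jB(\lambda_j).
\end{equation}

(i) By \eqref{splitq} and \eqref{key},
\[
\int_{E_j}\beta(|\nabla u|)^q\,dx\le4m_j\beta(\lambda_j)^q=4(4SM)^qm_j^{1-q/\sigma'} .
\]
The complement of $\bigcup_jE_j$ consists of the sets $\{|u|=t_j\}$, where $\nabla u=0$ a.e., and of a null set. Summing over $j\ge1$ therefore gives \eqref{Lq}.

(ii) Below, $c$ denotes various constants independent of $u$, $\lambda$ and the indices. The numbers $\lambda_j$ do not depend on $u$, and they increase to infinity. Put $\lambda_0=0$. Since $\beta^{-1/(\sigma-1)}\le c\,\phi_\sigma'$ on $[\lambda_1,\infty)$,
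\[
\sum_{j\ge i}m_j^{1/\sigma}=c\,m_i^{1/\sigma}=c\Big(\frac{4SM}{\beta(\lambda_i)}\Big)^{\frac1{\sigma-1}}\le c\,\phi_\sigma'(\lambda_i)\qquad\text{for }i\ge1 .
\]
As $\phi_\sigma'$ is non-increasing, it follows that
\[
\sum_{j=1}^J\lambda_jm_j^{1/\sigma}=\sum_{i=1}^J(\lambda_i-\lambda_{i-1})\sum_{j=i}^Jm_j^{1/\sigma}
\le c\sum_{i=1}^J(\lambda_i-\lambda_{i-1})\phi_\sigma'(\lambda_i)\le c\,\phi_\sigma(\lambda_J).
\]
By \eqref{key}, the sum on the left is at least $t_J/(4S)$. Its last term equals $m_JB(\lambda_J)/(4SM)$. Thus
\[
t_J\le c\,\phi_\sigma(\lambda_J)\quad\text{for }J\ge0,\qquad\qquad m_J\le\frac c{\Psi_\sigma(\lambda_J)}\quad\text{for }J\ge1 .
\]
Given $\lambda>0$, choose $J\ge0$ with $\lambda_J\le\lambda<\lambda_{J+1}$. Then
\[
t_J\le c\,\phi_\sigma(\lambda)\qquad\text{and}\qquad|\{|u|>t_J\}|\le2m_{J+1}\le\frac c{\Psi_\sigma(\lambda)} .
\]
This bounds the first term in \eqref{tails}. For the second, Chebyshev's inequality and \eqref{energy} give
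\[
|\{|\nabla u|>\lambda\}|\le|\{|u|>t_J\}|+\frac{2Mt_J}{B(\lambda)}\le\frac c{\Psi_\sigma(\lambda)} .\qedhere
\]
\end{proof}

Since $\Psi_\sigma(\lambda)\to\infty$ as $\lambda\to\infty$, inequality \eqref{tails} implies that
\begin{equation}\label{tight}
\lim_{\tau\to\infty}\ \sup\big\{|\{|u|>\tau\}|+|\{|\nabla u|>\tau\}|:\ u\in\E_M\text{ normalized}\big\}=0 .
\end{equation}

The next lemma allows us to pass to the limit in \eqref{energy} and in the equation.

\begin{lemma}\label{closed}
Let $u_k\in\E_M$. Assume that $u_k\to u$ and $\nabla u_k\to Z$ a.e.\ in $\Om$, with finite limits. Then $u\in\E_M$, $\nabla u=Z$, and $\A(x,\nabla u_k)\to\A(x,\nabla u)$ in $L^1(\Om)$.
\end{lemma}

\begin{proof}
Fatou's lemma gives $\int_{\{s<u<t\}}B(|Z|)\,dx\le M(t-s)$ for $s<t$. Let $t>0$ be such that $|\{|u|=t\}|=0$. Then
\[
T_t(u_k)\to T_t(u)\qquad\text{and}\qquad\nabla T_t(u_k)\to\chi_{\{|u|<t\}}Z\qquad\text{a.e.\ in }\Om .
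\]
Since $\int_\Om B(|\nabla T_t(u_k)|)\,dx\le2Mt$, both limits hold in $L^1$ by Vitali's theorem. In case (D) the same is true of the extensions by zero to $\R^n$. Hence $T_t(u)\in X$ and $\nabla T_t(u)=\chi_{\{|u|<t\}}Z$. Only countably many $t$ were excluded, and these are recovered by truncating once more. So $u\in\E_M$ and $\nabla u=Z$.

By \eqref{grow} and by \eqref{Lq} with some $q>1$, the functions $\A(x,\nabla u_k)$ are uniformly integrable. They converge a.e.\ to $\A(x,\nabla u)$, and Vitali's theorem applies again.
\end{proof}

\section{Proof of the main results}

Convergence in measure, up to constants in $K$, is described by the pseudometric
\[
d(u,v)=\inf_{\kappa\in K}\int_\Om\min\{|u-v-\kappa|,1\}\,dx .
\]
Note that $d(u,v)=0$ only if $u-v$ agrees a.e.\ with a constant in $K$. We first show that weak solutions are stable in this sense.

\begin{proposition}\label{stab}
Fix $M>0$, and consider regular data whose $L^1$ norms are at most $M$.

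\textup{(i)} For every $\ep>0$ there is $\delta>0$ such that, if $u,\ov u$ are weak solutions with data $f,\ov f$, then
\begin{equation}\label{gradstab}
|\{|\nabla u-\nabla\ov u|>\ep\}|\le\ep+|\{|u-\ov u|\ge t\}|+\frac t\delta\,\|f-\ov f\|_{L^1}\qquad\text{for all }t>0 .
\end{equation}

\textup{(ii)} Let $u_k,\ov u_k$ be weak solutions with data $f_k,\ov f_k$, and let $\|f_k-\ov f_k\|_{L^1}\to0$. Then $\nabla u_k-\nabla\ov u_k\to0$ in measure, and $d(u_k,\ov u_k)\to0$.
\end{proposition}

\begin{proof}
(i) By \eqref{tight}, there is $\tau>\ep$ such that $|\{|\nabla v|>\tau\}|<\ep/3$ for all $v\in\E_M$. The function
\[
\psi(x)=\min\big\{(\A(x,\xi)-\A(x,\eta))\cdot(\xi-\eta):\ |\xi|\le\tau,\ |\eta|\le\tau,\ |\xi-\eta|\ge\ep\big\}
\]
is measurable, and it is positive a.e.\ by \eqref{mon} and continuity. Choose $\delta>0$ with $|\{\psi<\delta\}|<\ep/3$, and set
\[
D=(\A(x,\nabla u)-\A(x,\nabla\ov u))\cdot(\nabla u-\nabla\ov u)\ge0 .
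\]
Outside a set of measure at most $\ep$, the inequality $|\nabla u-\nabla\ov u|>\ep$ implies $D\ge\delta$. On the other hand, testing both equations with $T_t(u-\ov u)$ and subtracting yields
\[
\int_{\{|u-\ov u|<t\}}D\,dx\le t\,\|f-\ov f\|_{L^1}.
\]
Now \eqref{gradstab} follows from Chebyshev's inequality.

(ii) We may assume that $u_k$ and $\ov u_k$ are normalized. Put $z_k=u_k-\ov u_k$. Given $\ep>0$, use \eqref{tight} to fix $\tau$ with
\begin{equation}\label{tau}
|\{|u_k|>\tau\}|+|\{|\ov u_k|>\tau\}|<\ep\qquad\text{for all }k .
\end{equation}
Inequality \eqref{gradstab} with $t=3\tau$ gives $\limsup_k|\{|\nabla z_k|>\ep\}|\le2\ep$. Since $\ep$ is arbitrary, $\nabla z_k\to0$ in measure.

Keep $\ep$ and $\tau$ as in \eqref{tau}. For $t>\tau$, set
\[
w_k=\theta(|u_k|/t)\,T_{2\tau}(z_k),\qquad\text{where }\theta(r)=\min\{1,(2-r)_+\}.
\]
Then $w_k\in X$, and $w_k=z_k$ outside a set of measure less than $\ep$. Applying \eqref{poinc} to $w_k$ minus a suitable constant in $K$, we get
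\begin{equation}\label{dest}
d(u_k,\ov u_k)\le\ep+S|\Om|^{1/\sigma}\|\nabla w_k\|_{L^1}.
\end{equation}
Moreover,
\[
\|\nabla w_k\|_{L^1}\le\int_{\{|u_k|<4t,\ |\ov u_k|<4t\}}|\nabla z_k|\,dx+\frac{2\tau}t\int_{\{t<|u_k|<2t\}}|\nabla u_k|\,dx .
\]
For fixed $t$, the first integral tends to $0$ as $k\to\infty$ by Vitali's theorem. Indeed, $\nabla z_k\to0$ in measure, and on the domain of integration $|\nabla z_k|\le|\nabla T_{4t}(u_k)|+|\nabla T_{4t}(\ov u_k)|$, which is uniformly integrable by \eqref{energy}. The second term is estimated by \eqref{energy} and by \eqref{split} with $\lambda=\sqrt t$. Thus
\[
\limsup_{k\to\infty}\|\nabla w_k\|_{L^1}\le2\tau\Big(\frac{|\Om|}{\sqrt t}+\frac{2M}{\beta(\sqrt t)}\Big).
\]
Insert this in \eqref{dest}, let $t\to\infty$, and then let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thD} and \ref{thN}]
Regular data converging to $f$ in $L^1(\Om)$ exist: take $T_k(f)$, minus its mean value in case (N). Let $\{f_k\}$ be \emph{any} such sequence, and let $u_k$ be corresponding weak solutions.

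\smallskip\noindent
\textbf{Step 1.} \emph{An approximable solution exists, and \eqref{conv} holds.}

Proposition \ref{stab}(ii), applied to arbitrary pairs of subsequences, shows that $\{u_k\}$ is a Cauchy sequence for $d$, and that $\{\nabla u_k\}$ is a Cauchy sequence in measure. Pass to a subsequence such that $\nabla u_k$ converges a.e.\ and $d(u_{k+1},u_k)<2^{-k}$. Adding constants from $K$ to $u_2,u_3,\dots$ in turn, we can arrange that
\[
\sum_k\int_\Om\min\{|u_{k+1}-u_k|,1\}\,dx<\infty .
\]
Then $u_k$ converges a.e.\ to a finite function $u$, which is an approximable solution by definition. For every $M>\|f\|_{L^1}$ we have $u_k\in\E_M$ for large $k$. By Lemma \ref{closed}, $u\in\E_M\subset\T$ and \eqref{conv} holds.

\smallskip\noindent
\textbf{Step 2.} \emph{The solution is unique, up to constants in $K$.}

Let $\ov u$ be an approximable solution, obtained from data $\ov f_k$ and weak solutions $\ov u_k$. By Proposition \ref{stab}(ii) and dominated convergence,
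\[
d(u,\ov u)\le d(u,u_k)+d(u_k,\ov u_k)+d(\ov u_k,\ov u)\to0 .
\]

\smallskip\noindent
\textbf{Step 3.} \emph{The equation and properties \eqref{L1}--\eqref{gmarc} hold.}

By Lemma \ref{closed}, we can pass to the limit in the equations for $u_k$ whenever $\varphi\in X\cap W^{1,\infty}(\Om)$. This gives \eqref{weak} for the required test functions.

For the estimates, we may assume that $u$ is normalized. Since $b\le s_B\beta$, inequality \eqref{Lq} with $q=1$ yields
\[
\int_\Om b(|\nabla u|)\,dx\le\frac{16\,s_BS|\Om|^{1/\sigma}}{2^{1/\sigma}-1}\,M\le24\,\sigma s_BS|\Om|^{1/\sigma}M .
\]
Letting $M$ decrease to $\|f\|_{L^1}$ gives \eqref{L1}. Next, fix $M$ and choose $\lambda=\Psi_\sigma^{-1}(c/s)$ in \eqref{tails}. For $0<s<|\Om|$ we obtain
\[
u^*(s)\le c\,\phi_\sigma\big(\Psi_\sigma^{-1}(c/s)\big),\qquad\qquad|\nabla u|^*(s)\le\Psi_\sigma^{-1}(c/s).
\]
The second inequality is \eqref{gmarc}. The first is \eqref{umarc}, because either $\phi_\sigma$ is bounded, or $\phi_\sigma\circ\Psi_\sigma^{-1}=\Phi_\sigma^{-1}$.
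\end{proof}

\begin{proof}[Proof of Theorem \ref{thM}]
Partition $\R^n$ into half-open cubes of side $1/k$, and let $Q$ run over their nonempty intersections with $\Om$. These have positive measure, since $\Om$ is open. Set $\rho_k=\sum_Q\mu(Q)|Q|^{-1}\chi_Q$. Then $\|\rho_k\|_{L^1}\le\|\mu\|$ and $\int_\Om\rho_k\,dx=\mu(\Om)$. If $\varphi$ is bounded and continuous, then
\[
\int_\Om\rho_k\varphi\,dx=\int_\Om\sum_Q\Big(\frac1{|Q|}\int_Q\varphi\,dy\Big)\chi_Q\,d\mu\to\int_\Om\varphi\,d\mu
\]
by dominated convergence. Choose bounded regular data $f_k$ with $\|f_k-\rho_k\|_{L^1}\to0$. They satisfy \eqref{weakmeas} for the same functions $\varphi$. Let $u_k$ be corresponding normalized weak solutions. For every $M>\|\mu\|$, we have $\|f_k\|_{L^1}\le M$, and so $u_k\in\E_M$, for large $k$.

For each integer $t\ge1$, the sequence $T_t(u_k)$ is bounded in $W^{1,1}(\Om)$ by \eqref{energy}. Rellich's theorem on balls and a diagonal argument give a subsequence along which all these truncations converge a.e. Thus $u_k$ converges a.e.\ to a function $u$, which is finite a.e.\ by \eqref{tight}. In particular, $\{u_k\}$ is a Cauchy sequence in measure, and \eqref{gradstab} gives
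\[
\limsup_{k,l\to\infty}|\{|\nabla u_k-\nabla u_l|>\ep\}|\le\ep+\frac{2Mt}\delta\qquad\text{for all }t>0 .
\]
Letting $t\to0$, we see that $\{\nabla u_k\}$ is a Cauchy sequence in measure, so that a further subsequence converges a.e. Lemma \ref{closed} applies, and Step 3 above completes the proof, with \eqref{weakmeas} used on the right-hand side of the equation.
\end{proof}

\end{document}
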